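\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\rad}{\mathrm{rad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Stabilization of focusing Klein-Gordon equations]{Boundary stabilization of focusing NLKG: non-radial case and the optimal set of data}
\author{Claude}
\date{Autonomous unpublished manuscript}

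\begin{abstract}
We determine which finite energy data of the cubic focusing Klein-Gordon equation on a smooth bounded domain of $\R^3$ can be stabilized by a boundary control $u_t+au_\nu=b$. They are exactly the data whose solution does not blow up in the region $t<\operatorname{dist}(x,\partial\Omega)$, which no control can influence. Each such datum can be steered exactly to any equilibrium in a time independent of its size. On a ball of radius $R$ every time larger than $2R$ works. Finitely many smooth controls, compactly supported in time, stabilize a whole neighborhood of the datum exponentially. For $a\in(0,1)$, the threshold for the decay rate on the ball is $a/R$ for general data and $\frac1{2R}\log\frac{1+a}{1-a}$ for radial data. This extends a theorem of Krieger and Xiang, who treated small radial perturbations of $u\equiv1$ under conditions on $R$ and $a$.
\end{abstract}

\subjclass[2020]{35L71, 35B44, 93B05, 93D15}
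\thanks{\textit{Keywords.} cubic Klein-Gordon, focusing, stabilization, blow-up, exact controllability.}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded connected open set with smooth boundary and outer normal $\nu$, and let $a>0$. We study the focusing cubic Klein-Gordon equation with a real boundary control $b$,
\begin{equation}\label{eq:KG}
\begin{cases}
\Box u+u=u^3 &\text{in }\Omega,\qquad \Box=\partial_{tt}-\Delta,\\
u_t+au_\nu=b&\text{on }\partial\Omega,\\
u[0]=U.
\end{cases}
\end{equation}
Here $u[t]=(u(t),u_t(t))$ lies in $\cH=H^1(\Omega)\times L^2(\Omega)$. An \emph{equilibrium} is a state $\bQ=(Q,0)$, where $Q\in C^\infty(\overline\Omega)$ solves $-\Delta Q+Q=Q^3$ and $Q_\nu=0$. The simplest nonzero example is $Q\equiv1$.

The focusing sign creates two difficulties. Equilibria can be unstable although the boundary condition with $b=0$ dissipates energy, and large solutions can blow up.

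\subsection{Earlier work on the control and stabilization of the NLKG equation}

Our starting point is the following result.

\begin{theorem}[Krieger--Xiang \cite{KX}]\label{thm:KX}
Let $\Omega$ be the ball of radius $R=L/\sqrt2$, where $L\ne\tan L$. Let $a\in(0,1)$ and $Q\equiv1$. There are $\beta,C>0$ and $b_1,\dots,b_N\in C_c^\infty(2,4)$ with the following property. Every radial $U$ close to $\bQ$ has a control $b=\sum l_k(U)b_k(t)$, with continuous coefficients satisfying
\begin{equation}\label{eq:cost}
\sum_k|l_k(U)|\le C\|U-\bQ\|_\cH,
\end{equation}
for which the solution is global and
\begin{equation}\label{eq:decay}
\|u[t]-\bQ\|_\cH\le Ce^{-\beta t}\|U-\bQ\|_\cH,\qquad t\ge0.
\end{equation}
If $a$ avoids a null set depending on $L$, any positive $\beta<\frac1{2R}\log\frac{1+a}{1-a}$ is allowed.
\end{theorem}

That paper asks about the lengths $L=\tan L$, non-radial data, non-constant equilibria, and controls acting on a part of the boundary.

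Other local results are available for interior controls. Ammari--Duyckaerts--Shirikyan \cite{ADS} stabilize a damped equation by finite dimensional feedback. Perrin \cite{P2} proves local controllability near regular solutions, for either sign of the nonlinearity.

For large data, Dehman--Lebeau--Zuazua \cite{DLZ} and Joly--Laurent \cite{JL} obtain controllability in a time depending on the data, under sign conditions that rule out blow-up. With the focusing sign, Perrin \cite{P1,P2} treats the potential well below the ground state energy. In one dimension, Coron--Tr\'elat \cite{CT} join steady states lying in one connected component.

It is well known that a restriction on the data is needed, because a solution may blow up before any signal from the boundary reaches it; see Zuazua \cite{Z} and Kichenassamy \cite{K}. We prove that for \eqref{eq:KG} this is the only obstruction.

\subsection{The main results}

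Put $\Omega_T=(0,T)\times\Omega$, $\Sigma_T=(0,T)\times\partial\Omega$, and
\[
d(x)=\operatorname{dist}(x,\partial\Omega),\qquad \rho=\max_{\overline\Omega} d,\qquad \cD=\{(t,x):x\in\Omega,\ 0<t<d(x)\}.
\]
The backward light cone from a point of $\cD$ reaches $t=0$ without meeting the boundary. The Cauchy problem therefore makes sense in $\cD$, through the Kirchhoff--Duhamel formula, without any boundary condition.

\begin{defi}
A state $U\in\cH$ is \emph{admissible} if the problem $\Box u+u=u^3$, $u[0]=U$ has a solution in $\cD$ with
\[
\int_0^\rho\|u(t)\|^3_{L^6(\{d>t\})}\,dt<\infty .
\]
\end{defi}

Such a solution is unique, by the energy inequality and Gronwall's lemma. Admissibility does not involve $a$ or $Q$.

Two constants of the linear wave equation enter our statements. Let $\ell\ge2\rho$ be the greatest length of a segment contained in $\overline\Omega$. Let $T_\Omega$ be the infimum of the times $T>\ell$ for which finite energy solutions satisfy
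\begin{equation}\label{eq:Dobs}
\|\phi[0]\|_\cH\le C\|\phi_\nu\|_{L^2(\Sigma_T)}\qquad\text{whenever }\Box\phi=0,\ \phi|_{\Sigma_T}=0 .
\end{equation}
If $\Omega$ lies in a ball $B_R$ of radius $R$, then \eqref{eq:Dobs} holds for $T>2R$ \cite{Lions}. Thus $T_\Omega$ is finite, and $T_{B_R}=2R$. If no line has contact of infinite order with $\partial\Omega$, then $T_\Omega=\ell$ by Bardos--Lebeau--Rauch \cite{BLR}.

Next, let $S_0(t)$ be the semigroup on $\cH$ defined by $\Box z=0$, $z_t+az_\nu=0$. Set
\[
\beta_*=-\lim_{t\to\infty}t^{-1}\log\|S_0(t)\|_{\rm ess},
\]
where $\|\cdot\|_{\rm ess}$ is the distance to the compact operators.

By the \emph{radial setting} we mean that $\Omega$ is a ball, all states are radial, and controls depend on $t$ only. In that setting $\beta_*$ is replaced by the number $\beta_\rad$ defined in the same way on radial states.

\begin{theorem}\label{thm:main}
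Let $a>0$, let $\bQ$ be any equilibrium, and let $T>T_\Omega$ and $0<\beta<\beta_*$. For $U_*\in\cH$ the following are equivalent.
\begin{itemize}
\item[(i)] $U_*$ is admissible.
\item[(ii)] For some $b\in L^2(\Sigma_\rho)$, the solution starting from $U_*$ exists on $[0,\rho]$.
\item[(iii)] For some $b\in L^2(\Sigma_T)$, the solution starting from $U_*$ satisfies $u[T]=\bQ$.
\item[(iv)] There are $C>0$, functions $b_0,\dots,b_N\in C_c^\infty(\Sigma_T)$, and smooth real functions $l_1,\dots,l_N$ on a neighborhood of $U_*$, such that for every $U$ in this neighborhood the control
\[
b=b_0+\sum_{k=1}^Nl_k(U)b_k
\]
produces a global solution satisfying \eqref{eq:decay}.
\end{itemize}
The number $N$ can be taken independent of $U_*$.

If $U_*=\bQ$, then (iv) holds for every $T>0$, with $b_0=0$ and with \eqref{eq:cost}. In this case the $b_k$ can be supported in $I\times\Gamma$, for any prescribed nonempty open sets $I\subset(0,T)$ and $\Gamma\subset\partial\Omega$.

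All of this also holds in the radial setting, with $\Gamma=\partial\Omega$.
\end{theorem}

The range of rates is never empty, and its upper end is optimal.

\begin{theorem}\label{thm:rate}
One has $\beta_*>0$. For $\Omega=B_R$ and all $a,R>0$,
\begin{equation}\label{eq:rates}
\beta_\rad=\frac1{2R}\log\frac{1+a}{|1-a|},\qquad \beta_*=\min\Big\{\frac aR,\ \beta_\rad\Big\},
\end{equation}
where $\beta_\rad=\infty$ if $a=1$. In particular $\beta_*=a/R<\beta_\rad$ for $a\le1$.

For any $\Omega$, $\bQ$ and $T$, if $\beta>\beta_*$, then no finite family $b_k\in L^2(\Sigma_T)$ yields \eqref{eq:cost} and \eqref{eq:decay} for all $U$ near $\bQ$. The same is true in the radial setting for $\beta>\beta_\rad$.
\end{theorem}

The large data part of Theorem \ref{thm:main} comes from a description of all pairs of states that a control can join.

\begin{theorem}\label{thm:exact}
Let $T>T_\Omega$ and $(u_0,v_0),(u_1,v_1)\in\cH$. A control $b\in L^2(\Sigma_T)$ steering \eqref{eq:KG} from $(u_0,v_0)$ to $(u_1,v_1)$ in time $T$ exists if and only if $(u_0,v_0)$ and $(u_1,-v_1)$ are admissible. This also holds in the radial setting.
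\end{theorem}

\begin{remark}
Take the radial setting with $R=L/\sqrt2$, $U_*=\bQ=(1,0)$ and $I=(2,4)$. We obtain Theorem \ref{thm:KX} with the full range of rates, for every $L$ and every $a\in(0,1)$. Without radial symmetry the threshold drops to $\sqrt2a/L$.
\end{remark}

\begin{remark}
Let $\Omega=B_R$ and $c>1$. In $\cD$ the solution with constant data $(c,0)$ is the solution $y(t)$ of $y''+y=y^3$. It behaves like $\sqrt2/(t_c-t)$ near its blow-up time $t_c$. Hence $(c,0)$ can be stabilized if and only if
\[
t_c=\int_c^\infty\frac{\sqrt2\,dy}{\sqrt{(y^2-c^2)(y^2+c^2-2)}}>R .
\]
These data also show that the time $2R$ cannot be lowered, even locally. If $u[T]=(1,0)$, then $u=1$ where $T-t<d(x)$. For $T<2R$ this region meets $\cD$ in an open set, which forces $y\equiv1$.
\end{remark}

\begin{remark}
High frequency decay rates of boundary damped linear waves were expressed in terms of rays by Koch--Tataru \cite{KT}; see also Galkowski \cite{G} for strictly convex domains. The values \eqref{eq:rates} agree with that description, and we claim no novelty for them as facts about $S_0$. We include a short direct proof.
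\end{remark}

Krieger and Xiang also construct a time periodic feedback involving auxiliary state variables. In fact a stationary linear feedback suffices.

\begin{theorem}\label{thm:closed}
Let $\bQ$ be an equilibrium, $0<\beta<\beta_*$, and $\Gamma\subset\partial\Omega$ nonempty and open. There are a finite dimensional space $E\subset C_c^\infty(\Gamma)$ and a bounded linear map $\mathcal F:\cH\to E$ such that, for $U$ near $\bQ$, the solution of \eqref{eq:KG} with $b(t)=\mathcal F(u[t]-\bQ)$ is global and satisfies \eqref{eq:decay}. This also holds in the radial setting, with $\Gamma=\partial\Omega$.
\end{theorem}

Section \ref{sec:lin} explains the strategy and collects the linear theory. Section \ref{sec:spec} studies the linearization at $\bQ$ and proves Theorem \ref{thm:rate}. Theorems \ref{thm:exact} and \ref{thm:main} are proved in Section \ref{sec:open}, and Theorem \ref{thm:closed} in Section \ref{sec:closed}. Section \ref{sec:com} lists what remains open. Two technical lemmas are proved in the appendices.

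\section{The inhomogeneous linear problem and the strategy}\label{sec:lin}

\subsection{The strategy}

Near $\bQ$ we follow the classical scheme of splitting off finitely many modes \cite{Tr} and controlling them by unique continuation (see \cite{BT}). The control places the state on a strong stable manifold.

For large data, we first join the initial and final states by a function $v$ that solves the equation in the two regions which the control cannot influence. The error $F=\Box v+v-v^3$ is supported in
\[
\cR=\{(t,x)\in\Omega_T:\ d(x)<t<T-d(x)\}.
\]
We then add a sum $W$ of rapidly oscillating spherical waves which enter and leave through the boundary. Their profile is chosen so that on average $W$ vanishes, $W^2$ is small, and $W^3$ is close to $F$. The cubic term thus acts as an interior control in $\cR$, and a fixed point argument removes the remaining error.

Several ingredients have antecedents. Using the nonlinearity to gain control directions is the idea behind Coron's return method \cite{Coron} and the method of Agrachev--Sarychev \cite{AS}. Mean fields generated by oscillations are familiar in nonlinear geometric optics \cite{Rauch}. Recovering a function on a single ray by varying the curvature of the wave fronts, as in Lemma \ref{lem:dense}, is an idea from inverse problems; see Feizmohammadi--Oksanen \cite{FO}. Compactness of subcritical nonlinearities is used for control in \cite{DLZ}.

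\subsection{The solution space}

We write $L^pL^q=L^p(0,T;L^q(\Omega))$. Let $\cE$ be the completion of $C^\infty(\overline{\Omega_T})$ for the norm
\[
\|z\|_\cE=\sup_{0\le t\le T}\|z[t]\|_\cH+\|\Box z\|_{L^1L^2}+\|z_t\|_{L^2(\Sigma_T)}+\|z_\nu\|_{L^2(\Sigma_T)} .
\]
This is a space of functions: $z_t|_{\Sigma_T}$ is the time derivative of the trace of $z$, and $z_\nu$ is determined by Green's formula. It is invariant under $t\mapsto T-t$ and under multiplication by smooth functions. The integrations by parts below extend to $\cE$ by density. We put
\[
\cE^0=\{z\in\cE:z[0]=z[T]=0\}.
\]

\begin{lemma}\label{lem:wp}
For $V\in L^\infty L^3$, the map $z\mapsto(z[0],\,\Box z-Vz,\,z_t+az_\nu)$ is an isomorphism from $\cE$ onto $\cH\times L^1L^2\times L^2(\Sigma_T)$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:energy}
\frac12\frac d{dt}\|z[t]\|_\cH^2=\int_\Omega(\Box z+z)z_t+\frac1{4a}\int_{\partial\Omega}\big((z_t+az_\nu)^2-(z_t-az_\nu)^2\big).
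\end{equation}
Since $H^1\subset L^6$, Gronwall's lemma shows that the map is bounded below, uniformly for $V$ in bounded sets. By the method of continuity it remains to show that the range is dense when $V=0$.

The operator
\[
A_0(z_0,z_1)=(z_1,\Delta z_0),\qquad D(A_0)=\{(z_0,z_1)\in H^2\times H^1:\ z_1+a\partial_\nu z_0=0\},
\]
generates $S_0$, by the Lumer--Phillips theorem and elliptic regularity. Take data in the dense set $D(A_0)\times C_c^\infty(\Omega_T)\times C_c^\infty(\Sigma_T)$ and subtract a smooth lifting of the boundary term. Duhamel's formula gives a solution in $H^2(\Omega_T)\subset\cE$.
\end{proof}

By a solution of \eqref{eq:KG} on $[0,T]$ we mean a solution in $\cE$. Consider the polynomial map
\[
u\mapsto(u[0],\ \Box u+u-u^3,\ u_t+au_\nu)
\]
on $\cE$. By Lemma \ref{lem:wp} its derivative is everywhere invertible. It is also injective, since the difference of two preimages solves a linear equation with potential in $L^\infty L^3$. Consequently solutions are unique, the set of $(U,b)$ having a solution on $[0,T]$ is open, and $u\in\cE$ depends smoothly on $(U,b)$. Lemma \ref{lem:wp} also allows us to concatenate solutions on adjacent intervals.

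\subsection{Compactness and control of the high frequencies}

The next two lemmas are proved in Appendices \ref{app:A} and \ref{app:B}.

\begin{lemma}\label{lem:compact}
The embedding of $\cE$ into $X:=L^3L^6$ is compact.
\end{lemma}

\begin{lemma}\label{lem:obs}
Let $T>T_\Omega$. If $\phi\in\cE$ satisfies $\Box\phi+\phi=0$ and $\phi_t+a\phi_\nu=0$, then
\[
\|\phi[0]\|_\cH\le C\big(\|\phi_\nu\|_{L^2(\Sigma_T)}+\|\phi\|_{H^{3/4}(\Omega_T)}\big).
\]
\end{lemma}

For $V\in L^\infty L^3$ define $\Phi_V:L^2(\Sigma_T)\to\cH$ by $\Phi_Vb=z[T]$, where $\Box z=Vz$, $z[0]=0$ and $z_t+az_\nu=b$.

\begin{lemma}\label{lem:codim}
If $T>T_\Omega$, the range of $\Phi_V$ is closed and has finite codimension.
\end{lemma}

\begin{proof}
Let $V=-1$ first. Given $\Psi\in\cH$, solve $\Box\phi+\phi=0$, $\phi_t=a\phi_\nu$, $\phi[T]=\Psi$ backward in time. Then
\[
\langle\Phi_{-1}b,\Psi\rangle_\cH=\int_{\Sigma_T}(z_\nu\phi_t+z_t\phi_\nu)=\int_{\Sigma_T}b\,\phi_\nu .
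\]
Lemma \ref{lem:obs}, reversed in time, gives $\|\Psi\|\le C\|\Phi_{-1}^*\Psi\|+\|K\Psi\|$ for a compact operator $K$. By Lemmas \ref{lem:wp} and \ref{lem:compact}, $\Phi_V-\Phi_{-1}$ is compact. Hence $\Phi_V^*$ satisfies an estimate of the same form, so it has closed range and finite dimensional kernel.
\end{proof}

\section{The linearization around an equilibrium}\label{sec:spec}

\subsection{Spectral splitting}\label{sub:split}

Let $V=3Q^2-1$. Let $S(t)$ be the semigroup of $\Box z=Vz$, $z_t+az_\nu=0$, and let $A$ be its generator. By Lemmas \ref{lem:wp} and \ref{lem:compact}, changing the potential changes $S(t)$ by a compact operator. Thus $\beta_*$ can be computed with any bounded potential.

For the potential $-1$, \eqref{eq:energy} gives
\[
\|\phi[T]\|_\cH^2=\|\phi[0]\|_\cH^2-2a\|\phi_\nu\|^2_{L^2(\Sigma_T)}.
\]
If $T>T_\Omega$, Lemma \ref{lem:obs} provides $c>0$ such that $\limsup\|\phi_n[T]\|_\cH\le1-c$ for every weakly null sequence of unit data. So the essential norm at time $T$ is less than $1$, and $\beta_*>0$.

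Let $0<\beta<\beta_*$. By \cite[Corollary IV.2.11 and Theorem V.3.1]{EN}, the spectrum of $A$ in $\{\Re\lambda\ge-\beta\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. Increasing $\beta$ slightly, we may assume that none has real part $-\beta$. Let $\Pi_u$ be the corresponding Riesz projection, which is real, and put $\Pi_s=1-\Pi_u$. Their ranges are denoted by $\cH_u$ and $\cH_s$, and $N=\dim\cH_u$. The same results give
\begin{equation}\label{eq:dich}
\|S(t)\Pi_s\|\le Ce^{-\beta t}\quad(t\ge0),\qquad \|S(t)\Pi_u\|\le Ce^{-\beta t}\quad(t\le0),
\end{equation}
where $S(t)=e^{tA_u}$ on $\cH_u$ and $A_u=A|_{\cH_u}$.

\begin{lemma}\label{lem:modes}
There is a bounded linear map $B:L^2(\partial\Omega)\to\cH_u$ such that, if $\Box z=Vz$ and $z_t+az_\nu=b$, then $y=\Pi_uz[t]$ solves
\begin{equation}\label{eq:ode}
\dot y=A_uy+Bb(t).
\end{equation}
For every nonempty open $\Gamma\subset\partial\Omega$ there is a finite dimensional $E\subset C_c^\infty(\Gamma)$ such that the pair $(A_u,B|_E)$ is controllable.
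\end{lemma}

\begin{proof}
The symmetric bilinear form
\[
\sigma(Z,\Psi)=\int_\Omega(z_0\psi_1+z_1\psi_0)+\frac1a\int_{\partial\Omega}z_0\psi_0
\]
is nondegenerate on $\cH$. Let $\phi[t]=S(t)\Psi$. Differentiating $\sigma(z[s],\phi[t-s])$ in $s$ gives
\begin{equation}\label{eq:dual}
\sigma(z[t],\Psi)=\sigma(z[0],S(t)\Psi)+\frac1a\int_0^t\!\int_{\partial\Omega}b(s)\phi(t-s).
\end{equation}
Taking $b=0$ shows that $S(t)$ is symmetric for $\sigma$. Hence so are the resolvent and $\Pi_u$, and $\sigma$ is nondegenerate on $\cH_u$. Define $B$ by
\[
\sigma(Bg,\Psi)=\frac1a\int_{\partial\Omega}g\psi_0,\qquad\Psi\in\cH_u.
\]
For $\Psi\in\cH_u$, identity \eqref{eq:dual} is then Duhamel's formula for \eqref{eq:ode}.

Choose $E$ with $BE=BC_c^\infty(\Gamma)$. If the pair were not controllable, the Hautus test \cite{So} would give a complex eigenvector $(\psi,\lambda\psi)$ of $A_u$ that is $\sigma$-orthogonal to $BE$. Then
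\[
\Delta\psi+V\psi=\lambda^2\psi\ \text{ in }\Omega,\qquad \psi=0\ \text{ and }\ a\psi_\nu=-\lambda\psi=0\ \text{ on }\Gamma .
\]
Elliptic unique continuation gives $\psi=0$, a contradiction.
\end{proof}

This argument allows $\lambda=0$ and multiple eigenvalues, the two cases excluded in \cite{KX}. It also works in the radial setting, with $E$ the constants, because a radial function with zero boundary mean vanishes on the boundary.

\subsection{Resolvent estimates on the ball}

We prove \eqref{eq:rates}. By scaling, let $R=1$. Put $\gamma=\frac12\log\frac{1+a}{|1-a|}$, so that $\tanh\gamma=\min\{a,1/a\}$.

Let $j_l$ be the spherical Bessel function. It is real on $\R$ and solves
\[
j''+2x^{-1}j'+\big(1-l(l+1)x^{-2}\big)j=0.
\]
Suppose that $\alpha\to+\infty$ and $1-l(l+1)/\alpha^2\to c^2$ along a sequence, with $c\in[0,1]$. Continuous dependence for this ODE gives a subsequence along which
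\begin{equation}\label{eq:limit}
\frac{j_l(\alpha+\zeta)}{(j_l(\alpha)^2+j_l'(\alpha)^2)^{1/2}}\longrightarrow Y(\zeta)=p\cos c\zeta+q\,\frac{\sin c\zeta}c
\end{equation}
locally uniformly in $\zeta\in\mathbb C$. Here $p,q\in\R$, $p^2+q^2=1$, and $c^{-1}\sin c\zeta$ means $\zeta$ if $c=0$.

We also need an energy identity. Write $\omega=\alpha+i\eta$ and $|Z|^2=\|\nabla z_0\|^2+\|z_1\|^2$, with norms in $L^2(\Omega)$. If $Z\in H^2\times H^1$ solves
\begin{equation}\label{eq:res}
i\omega z_0-z_1=f_0,\qquad i\omega z_1-\Delta z_0=f_1,
\end{equation}
then
\begin{equation}\label{eq:resid}
\eta|Z|^2+\Re\int_{\partial\Omega}\partial_\nu z_0\,\overline{z_1}=-\Re\int_\Omega(\nabla f_0\cdot\nabla\overline{z_0}+f_1\overline{z_1}).
\end{equation}

\begin{lemma}\label{lem:bessel}
Let $0<\beta_0<\beta<\min\{a,\gamma\}$. For $\eta\in[\beta_0,\beta]$ and $|\alpha|$ large,
\[
|j_l(\omega)|+|j_l'(\omega)|\le C\,|ij_l(\omega)+aj_l'(\omega)|
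\]
uniformly in $l\ge0$. For $l=0$ it is enough to assume $\beta<\gamma$.
\end{lemma}

\begin{proof}
By symmetry take $\alpha>0$. If the estimate fails, there is a sequence along which $\alpha\to\infty$, $\eta$ converges, and $h:=j_l'(\omega)/j_l(\omega)\to-i/a$.

Let $w$ be $j_l(\omega r)$ times a spherical harmonic of degree $l$, normalized by $\|\omega w\|_{L^2(\partial\Omega)}=1$. Apply \eqref{eq:resid} to $(w,i\omega w)$, and use Green's formula. This gives
\[
\eta\big(\|\nabla w\|^2+\|\omega w\|^2\big)=-\Im h\to\frac1a,\qquad
\|\nabla w\|^2-\omega^2\|w\|^2=\frac h{\overline\omega}\to0 .
\]
Hence $\|\nabla w\|/\|\omega w\|\to1$. Since $\|\nabla w\|^2\ge l(l+1)\|w\|^2$, we get $\limsup l(l+1)/\alpha^2\le1$.

We may therefore use \eqref{eq:limit}. In the limit,
\[
0=iY(i\eta)+aY'(i\eta)=ip\,(\cosh c\eta-ac\sinh c\eta)+q\Big(a\cosh c\eta-\frac{\sinh c\eta}c\Big).
\]
The first bracket is positive because $a\tanh\eta<1$. The second is positive because $c^{-1}\tanh c\eta\le\eta<a$. For $l=0$ we have $c=1$, and $\tanh\eta<a$ suffices. Thus $p=q=0$, a contradiction.
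\end{proof}

\emph{Lower bounds.} Let $0<\beta<\min\{a,\gamma\}$. Since $\beta_*>0$, the splitting of Section \ref{sub:split} applies to $A_0$. It shows that, for some $\beta_0\in(0,\beta)$, the resolvent $(i\omega-A_0)^{-1}$ is uniformly bounded for $\eta\le\beta_0$ and $|\omega|$ large.

Now let $\eta\in[\beta_0,\beta]$ with $|\alpha|$ large. Let $Z\in D(A_0)$ solve \eqref{eq:res} with $\|(f_0,f_1)\|_\cH\le1$. Let $\tilde Z$ solve \eqref{eq:res} with the opposite boundary condition $\tilde z_1=a\partial_\nu\tilde z_0$. By \eqref{eq:resid} and the Fredholm alternative, $\tilde Z$ exists and
\[
|\tilde Z|+\|\partial_\nu\tilde z_0\|_{L^2(\partial\Omega)}\le C.
\]
The difference is $Z-\tilde Z=(w,i\omega w)$, where
\[
(\Delta+\omega^2)w=0,\qquad i\omega w+aw_\nu=-2a\partial_\nu\tilde z_0 .
\]
Expand $w$ in spherical harmonics. Lemma \ref{lem:bessel} bounds $\omega w$ and $w_\nu$ in $L^2(\partial\Omega)$, and then \eqref{eq:resid} bounds $|Z-\tilde Z|$. As $i\omega z_0=z_1+f_0$, we obtain $\|Z\|_\cH\le C$.

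The resolvent of $A_0$ is compact, and we have shown that it is uniformly bounded on $\{\Re\lambda\ge-\beta\}$ outside a bounded set. Split off the finitely many eigenvalues in this half plane. On the complementary subspace the resolvent is bounded on the whole half plane. The Gearhart--Pr\"uss theorem \cite[Theorem V.1.11]{EN} gives $\|S_0(t)\|\le Ce^{-\beta t}$ there. Therefore $\beta_*\ge\min\{a,\gamma\}$. The same proof with $l=0$ gives $\beta_\rad\ge\gamma$.

\smallskip
\emph{Upper bounds.} Each zero $\omega\ne0$ of $ij_l+aj_l'$ gives an eigenvalue $i\omega$ of $A_0$.

Take $l=0$ and $\alpha=n\pi$ in \eqref{eq:limit}. Then $Y=\pm\sin\zeta$. If $a\ne1$, the function $iY+aY'$ vanishes where $e^{2i\zeta}=\frac{1-a}{1+a}$, and there $\Im\zeta=\gamma$.

Next let $l\to\infty$ and let $\alpha$ be the first positive zero of $j_l$. Then $\alpha/l\to1$ \cite[Chapter XV]{W}. So $c=0$, $Y=\pm\zeta$, and $iY+aY'$ vanishes at $\zeta=ia$.

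By Hurwitz's theorem, these two cases give infinite sequences of eigenvalues with real parts tending to $-\gamma$ and $-a$, the first with radial eigenfunctions. Hence $\beta_*\le\beta_\rad\le\gamma$ and $\beta_*\le a$. This proves \eqref{eq:rates}.

\subsection{Optimality of the rate: end of the proof of Theorem \ref{thm:rate}}

Suppose that \eqref{eq:cost} and \eqref{eq:decay} hold near $\bQ$, with controls in a finite dimensional space $\mathcal M\subset L^2(\Sigma_T)$. Let $\|Z\|_\cH=1$, and let $b^\eps$ be the control for $\bQ+\eps Z$. By \eqref{eq:cost}, $b^\eps/\eps\to b\in\mathcal M$ along a sequence $\eps\to0$. Divide \eqref{eq:decay} by $\eps$ and use the differentiability of the flow to get
\[
\|S(t)Z+S(t-T)\Phi_Vb\|_\cH\le Ce^{-\beta t},\qquad t\ge T .
\]
Let $P_t$ be the orthogonal projection onto $S(t-T)\Phi_V\mathcal M$. Since $Z$ was arbitrary, $\|(1-P_t)S(t)\|\le Ce^{-\beta t}$. As $P_t$ has finite rank, $\beta\le\beta_*$. The radial case is identical. \qed

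\section{Open-loop stabilization for large data}\label{sec:open}

The condition in Theorem \ref{thm:exact} is necessary: restrict $u(t)$ and $u(T-t)$ to $\cD$. Assume from now on that it holds, and that $T>T_\Omega$.

Let $u$ be the solution in $\cD$ with data $(u_0,v_0)$. By Lemma \ref{lem:wp} there is $v^+\in\cE$ with
\[
\Box v^+=\mathbf 1_\cD(u^3-u),\qquad v^+[0]=(u_0,v_0).
\]
The Kirchhoff--Duhamel formula gives $v^+=u$ in $\cD$. Construct $v^-$ with $v^-[T]=(u_1,v_1)$ in the same way, backward in time.

Since $T>2\rho$, there is a smooth $\chi(t)$ equal to $1$ near $[0,\rho]$ and to $0$ near $[T-\rho,T]$. Set
\[
v=\chi v^++(1-\chi)v^-,\qquad F=\Box v+v-v^3 .
\]
Then $v\in\cE$ has the required initial and final states, and $F=0$ almost everywhere outside $\cR$. In $\cR$ we have $F=[\Box,\chi](v^+-v^-)+v-v^3$. Thus $F\in L^2(\cR)$, where functions on $\cR$ are always extended by zero.

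It suffices to find $u\in v+\cE^0$ with $\Box u+u=u^3$. The control is then the trace $b=u_t+au_\nu\in L^2(\Sigma_T)$.

\subsection{Beams}

Let $0<t_1<t_2<T$, $y\in\R^3$ and $g\in C_c^\infty((-\infty,t_1)\times\mathbb S^2)$. In polar coordinates $x=y+r\theta$, put
\[
G(t,x)=r^{-1}g(t-r,\theta),\qquad t_1\le t\le t_2 .
\]
This function is smooth, since $r$ is bounded below on its support.

Suppose that the supports of $G(t_1,\cdot)$ and $G(t_2,\cdot)$ do not meet $\overline\Omega$. Extending by zero in time and restricting to $\overline{\Omega_T}$, we obtain a smooth function vanishing near $t=0$ and $t=T$. We call it a \emph{beam}, with \emph{phase} $\varphi=t-r$.

If $G(t,x)\neq0$, then $x-(t-t_1)\theta$ and $x+(t_2-t)\theta$ lie outside $\overline\Omega$. Hence beams vanish on $\Omega_T\setminus\cR$. Moreover $\Box(r^{-1}f(t-r,\theta))=-r^{-3}\Delta_\theta f$ for every smooth $f$. Therefore
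\begin{equation}\label{eq:boxbeam}
\Box\big(G\,p(\varphi)\big)=p(\varphi)\,\Box G\qquad\text{for all }p\in C^\infty(\R).
\end{equation}

\begin{lemma}\label{lem:dense}
If $T>\ell$, the linear span $\cB$ of the cubes of beams is dense in $L^2(\cR)$.
\end{lemma}

\begin{proof}
Let $f\in L^2(\cR)$ be orthogonal to $\cB$, and fix $(t_0,x_0)\in\cR$.

We first find a suitable light ray through this point. Put
\[
\tau(\theta)=\inf\{s>0:\ x_0+s\theta\notin\overline\Omega\}.
\]
The sets $\{\theta:\tau(-\theta)<t_0\}$ and $\{\theta:\tau(\theta)<T-t_0\}$ are open. They are nonempty, because $\tau=d(x_0)$ in the direction of a nearest boundary point. They cover $\mathbb S^2$, because $\tau(\theta)+\tau(-\theta)\le\ell<T$. As the sphere is connected, they have a common point $\theta_0$.

Write $x(t)=x_0+(t-t_0)\theta_0$. There are then $0<t_1<t_0<t_2<T$ and $\delta>0$ such that $x(t_1)$ and $x(t_2)$ have distance more than $2\delta$ from $\overline\Omega$.

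Fix any $s_0<t_1$. Let $y=x(s_0)+\xi$ with $|\xi|<\delta$, and let $g$ be supported in a small neighborhood of $(s_0,\theta_0)$, independent of $\xi$. These choices define a beam. In the variables $(t,s,\theta)$, with $s=t-r$, orthogonality reads
\[
0=\int fG^3=\iint g(s,\theta)^3\int_{t_1}^{t_2}\frac{f\big(t,\,x(s_0)+\xi+(t-s)\theta\big)}{t-s}\,dt\,ds\,d\theta .
\]
Integrate against a test function $\zeta(\xi)$ supported in $|\xi|<\delta$. The function
\[
f_\zeta(t,x)=\int f(t,x+\xi)\zeta(\xi)\,d\xi
\]
is continuous in $x$ and bounded by $C\|f(t)\|_{L^2}$. We may thus let $g^3$ run through an approximate identity at $(s_0,\theta_0)$. This gives
\[
\int_{t_1}^{t_2}\frac{f_\zeta(t,x(t))}{t-s_0}\,dt=0\qquad\text{for every }s_0<t_1 .
\]
Expand in powers of $1/s_0$ as $s_0\to-\infty$. All moments of $t\mapsto f_\zeta(t,x(t))$ on $(t_1,t_2)$ vanish, so this function is zero. Since $\zeta$ is arbitrary, $f=0$ almost everywhere near $(t_0,x_0)$.
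\end{proof}

\subsection{The linearization around $v$}

Let $P=\Box+1-3v^2$. The next lemma uses beams in place of a unique continuation theorem for this rough, time dependent potential.

\begin{lemma}\label{lem:inverse}
There are a finite dimensional space $\cB_0\subset\cB$ and a bounded linear map
\[
\cK:L^1L^2\to\cE^0\times\cB_0,\qquad h\mapsto(z,H),
\]
such that $Pz=h+H$.
\end{lemma}

\begin{proof}
Let $z(h,b)$ solve $Pz=h$, $z[0]=0$, $z_t+az_\nu=b$. Write $z(h,b)[T]=\Lambda h+\Phi b$. By Lemma \ref{lem:codim}, $\operatorname{Ran}\Phi$ is closed and the quotient $\cH/\operatorname{Ran}\Phi$ has finite dimension.

Given $Z\in\cH$, choose $w\in\cE$ with $Pw=0$ and $w[T]=Z$. The function $(1-\chi)w$ has initial state $0$ and final state $Z$, and $P((1-\chi)w)\in L^2(\cR)$. Thus $\Lambda$ maps $L^2(\cR)$ onto the quotient. By Lemma \ref{lem:dense}, it maps some finite dimensional $\cB_0\subset\cB$ onto the quotient.

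So $(H,b)\mapsto\Lambda H+\Phi b$ maps the Hilbert space $\cB_0\times L^2(\Sigma_T)$ onto $\cH$, and it has a bounded right inverse. Apply this inverse to $-\Lambda h$ to define $(H,b)$, and take $z=z(h+H,b)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}: general data}

By Lemma \ref{lem:compact}, $\cK$ is compact as a map into $\mathcal X=X\times\cB_0$, which carries the sum norm. Let $C_0$ be its norm as such a map.

\smallskip
\emph{Step 1: the oscillating waves.} Choose $\delta>0$, and then $F_1\in\cB$, such that
\begin{equation}\label{eq:small1}
C_0\big(3\|v\|_X\delta^2+\delta^3\big)\le\frac\delta6,\qquad C_0\|F-F_1\|_{L^1L^2}\le\frac\delta6 .
\end{equation}
Let $\mathcal X_\delta$ be the closed ball of radius $\delta$ about $0$ in $\mathcal X$.

Choose beams $G_1,\dots,G_J$, with phases $\varphi_j$, whose cubes are linearly independent and span a space containing $F_1$ and $\cB_0$. For $H\in\cB_0$ write
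\[
F_1+H=\sum_{j=1}^Jc_j(H)G_j^3,\qquad q_H=\sum_{j=1}^J|c_j(H)|^{2/3}G_j^2 .
\]

For an integer $M\ge2$, let
\[
p(s)=\kappa\sum_{k=1}^M\cos ks,\qquad \kappa^3=\frac8{3M(M-1)} .
\]
The mean of $\cos k_1s\,\cos k_2s\,\cos k_3s$ is $1/4$ if one index is the sum of the other two, and $0$ otherwise. There are $3M(M-1)/2$ such triples. Hence the means of $p$, $p^2$ and $p^3$ are, respectively,
\[
0,\qquad \mu=\kappa^2M/2=O(M^{-1/3}),\qquad 1 .
\]
Fix $M$ so large that
\begin{equation}\label{eq:small2}
C_0\|3\mu q_H(v+z)\|_{L^1L^2}\le\frac\delta6\qquad\text{for all }(z,H)\in\mathcal X_\delta .
\end{equation}

Using the real cube root, define for $n\ge1$
\[
W_n=W_n(H)=\sum_{j=1}^Jc_j(H)^{1/3}\,G_j\,p(n^j\varphi_j)\ \in\cE^0 .
\]
By \eqref{eq:boxbeam}, $W_n$ and $\Box W_n$ are bounded in $L^\infty(\Omega_T)$, uniformly in $n$ and for bounded $H$. They are also continuous in $H$ with values in $L^\infty(\Omega_T)$, uniformly in $n$.

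We claim that for fixed $H$, in the weak-$*$ topology of $L^\infty(\Omega_T)$,
\begin{equation}\label{eq:weak}
W_n\rightharpoonup0,\qquad \Box W_n\rightharpoonup0,\qquad W_n^2\rightharpoonup\mu q_H,\qquad W_n^3\rightharpoonup F_1+H .
\end{equation}
Each of these four functions is a finite sum of fixed bounded amplitudes times $\exp(i\sum_jk_jn^j\varphi_j)$, with $k\in\mathbb Z^J$. The phase equals $t\sum_jk_jn^j$ plus a real function of $x$, and $|\sum_jk_jn^j|\to\infty$ unless $k=0$. By the Riemann--Lebesgue lemma in $t$ and dominated convergence in $x$, only the terms with $k=0$ survive. So the limit is computed by averaging the $J$ profiles independently. Every mixed product of degree two or three contains some profile exactly once, and has average zero. This proves \eqref{eq:weak}.

\smallskip
\emph{Step 2: the equation for the correction.} For $(z,H)\in\mathcal X_\delta$ set
\[
\cN_n(z,H)=3vz^2+z^3+3W_n(v+z)^2+3W_n^2(v+z)+W_n^3-W_n-\Box W_n-F-H .
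\]
If $z\in\cE^0$ and $u=v+z+W_n$, expanding the cube gives
\[
\Box u+u-u^3=Pz-\cN_n(z,H)-H .
\]
By Lemma \ref{lem:inverse}, a fixed point of $\cK\cN_n$, for any single $n$, therefore yields the required solution.

The maps $\cN_n:\mathcal X_\delta\to L^1L^2$ are equicontinuous and bounded by a constant $C_1$ independent of $n$. By \eqref{eq:weak}, for fixed $(z,H)$ they converge weakly in $L^1L^2$ to
\[
\cN_\infty(z,H)=3vz^2+z^3+3\mu q_H(v+z)+F_1-F .
\]
Since $\cK$ is compact, $\cK\cN_n(z,H)\to\cK\cN_\infty(z,H)$ in the norm of $\mathcal X$. By equicontinuity this convergence is uniform on compact subsets of $\mathcal X_\delta$. H\"older's inequality, \eqref{eq:small1} and \eqref{eq:small2} give
\[
\|\cK\cN_\infty(z,H)\|_{\mathcal X}\le\delta/2\qquad\text{on }\mathcal X_\delta.
\]

\smallskip
\emph{Step 3: the fixed point.} The set
\[
\mathcal C=\mathcal X_\delta\cap\overline{\{\cK h:\ \|h\|_{L^1L^2}\le C_1\}}
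\]
is nonempty, convex and compact in $\mathcal X$, and it does not depend on $n$. For $n$ large, $\|\cK\cN_n-\cK\cN_\infty\|_{\mathcal X}\le\delta/2$ on $\mathcal C$. Then $\cK\cN_n$ maps $\mathcal C$ continuously into itself, and Schauder's theorem provides a fixed point. \qed

\subsection{Proof of Theorem \ref{thm:exact}: radial setting}

The beams above are not radial, so a different argument is needed. We treat $r=|x|$ as the evolution variable, as in the sidewise estimates of \cite{Z}. In that direction the equation is defocusing.

Now $v$ and $F$ are radial, and $\cR=\{R-r<t<T-R+r\}$. For radial $h\in L^2(\cR)$ put
\[
\mathcal Jh(t,r)=-\frac1{2r}\int_0^r\!\int_{|s-t|<r-r'}r'h(s,r')\,ds\,dr' .
\]
The function $\psi=r\mathcal Jh$ solves $\psi_{rr}-\psi_{tt}=-rh$ with zero Cauchy data at $r=0$, and it vanishes outside $\cR$. The triangle of integration has area $r^2$, so the Cauchy--Schwarz inequality gives
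\begin{equation}\label{eq:J}
|\mathcal Jh(t,r)|\le C\|h\|_{L^2((0,T)\times B_r)} .
\end{equation}

If $h\in C_c^\infty(\cR\cap\{r>0\})$, then $z=\mathcal Jh$ is smooth, belongs to $\cE^0$, and solves $\Box z=h$. The energy inequality in the variable $r$ bounds $\|z_t+az_\nu\|_{L^2(\Sigma_T)}$ by $C\|h\|_{L^2}$. By Lemma \ref{lem:wp} and density, $\mathcal Jh\in\cE^0$ and $\Box\mathcal Jh=h$ for every radial $h\in L^2(\cR)$.

It therefore suffices to find a radial $z\in L^\infty(\cR)$ with
\[
z=\mathcal J\big((v+z)^3-v^3-z-F\big).
\]
This is a Volterra equation in $r$. Since $v^2$ and $F$ are square integrable, \eqref{eq:J} makes the right side a contraction of the unit ball of $L^\infty(\cR\cap\{r<r_0\})$ for small $r_0$. The same argument continues the solution in $r$ as long as it stays bounded.

For $r\ge r_0$ the function $v$ is bounded, because it is radial and lies in $L^\infty H^1$. There $\psi=rz$ solves
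\[
\psi_{rr}-\psi_{tt}+\frac{\psi^3}{r^2}=(1-3v^2)\psi-\frac{3v}r\psi^2+rF .
\]
Consider
\[
e(r)=\int_\R\Big(\frac{\psi_r^2+\psi_t^2}2+\frac{\psi^4}{4r^2}\Big)dt .
\]
As $\psi(\cdot,r)$ is supported in $[0,T]$, the $L^2(dt)$ norms of $\psi$ and $\psi^2$ are at most $Ce^{1/2}$. Hence
\[
e'(r)\le Ce(r)+\|F(\cdot,r)\|^2_{L^2(dt)}.
\]
So $e$ stays bounded, and with it $\sup_t|\psi|$. The solution extends to $r=R$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:main}

Each of (iii) and (iv) implies (ii), and (ii) implies (i) by restriction to $\cD$. Since $\bQ$ is admissible, Theorem \ref{thm:exact} shows that (i) implies (iii). It remains to deduce (iv) from (i) and to prove the assertions for $U_*=\bQ$. The argument is the same in the radial setting.

\smallskip
\emph{Step 1: the strong stable manifold.} For $Z=(z_0,z_1)$ put $\mathcal G(Z)=(0,3Qz_0^2+z_0^3)$. Let $\mathcal Y$ be the space of continuous paths $[0,\infty)\to\cH$ with finite norm $\sup_te^{\beta t}\|Z(t)\|_\cH$. For $\xi\in\cH_s$ consider the equation
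\[
Z(t)=S(t)\xi+\int_0^tS(t-s)\Pi_s\mathcal G(Z(s))\,ds-\int_t^\infty S(t-s)\Pi_u\mathcal G(Z(s))\,ds .
\]
For $Z\in\mathcal Y$, the term $\mathcal G(Z(s))$ decays like $e^{-2\beta s}$. By \eqref{eq:dich}, the integrals define a continuous polynomial map of $\mathcal Y$ into itself, vanishing to second order at $0$.

For small $\xi$, the implicit function theorem gives a solution $Z_\xi$, smooth in $\xi$, with $\|Z_\xi\|_{\mathcal Y}\le C\|\xi\|$. We have $\Pi_sZ_\xi(0)=\xi$ and $\Theta(\xi):=\Pi_uZ_\xi(0)=O(\|\xi\|^2)$. The path $\bQ+Z_\xi$ solves \eqref{eq:KG} with $b=0$.

Consequently, if $Z$ is small and $\Pi_uZ=\Theta(\Pi_sZ)$, then the uncontrolled solution starting from $\bQ+Z$ is global and satisfies \eqref{eq:decay}.

\smallskip
\emph{Step 2: reaching it with smooth controls.} If $U_*=\bQ$, let $\bar b=0$, and let $T$, $I$ and $\Gamma$ be as prescribed.

If $U_*\neq\bQ$, choose $T'\in(T_\Omega,T)$ and put $I=(T',T)$, $\Gamma=\partial\Omega$. By Theorem \ref{thm:exact} there is a control $\bar b$ steering $U_*$ to $\bQ$ in time $T'$. Extend it by zero.

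In both cases the reference solution equals $Q$ for $t\ge\inf I$. For $(U,b)$ near $(U_*,\bar b)$ define the smooth map
\[
\Xi(U,b)=\Pi_uZ-\Theta(\Pi_sZ),\qquad Z=u[T]-\bQ .
\]
It vanishes at $(U_*,\bar b)$. Its derivative there, in a direction $b'$ supported in $I\times\Gamma$, is $\Pi_u\Phi_Vb'$ with $V=3Q^2-1$.

By Lemma \ref{lem:modes} and the density of test functions, there are $b_1,\dots,b_N\in C_c^\infty(I\times\Gamma)$ such that the vectors $\Pi_u\Phi_Vb_k$ form a basis of $\cH_u$. The implicit function theorem gives smooth functions $l_k(U,b)$, vanishing at $(U_*,\bar b)$, with
\[
\Xi\Big(U,\ b+\sum_kl_k(U,b)b_k\Big)=0 .
\]
Fix $b_0\in C_c^\infty(\Sigma_T)$ close to $\bar b$ in $L^2$, taking $b_0=0$ if $U_*=\bQ$. Set $l_k(U)=l_k(U,b_0)$. By Step 1,
\[
\|u[t]-\bQ\|_\cH\le Ce^{-\beta(t-T)}\|u[T]-\bQ\|_\cH,\qquad t\ge T .
\]

If $U_*=\bQ$, smooth dependence gives \eqref{eq:cost} and $\|u-Q\|_\cE\le C\|U-\bQ\|_\cH$. If $U_*\ne\bQ$, the latter bound also holds on a small neighborhood of $U_*$, since there $\|u\|_\cE$ is bounded and $\|U-\bQ\|_\cH$ is bounded below. This proves \eqref{eq:decay}. \qed

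\section{Closed-loop stabilization}\label{sec:closed}

We prove Theorem \ref{thm:closed}. Take $E$ from Lemma \ref{lem:modes}. By pole placement \cite{So}, there is a linear map $K:\cH_u\to E$ such that the spectrum of $A_u+BK$ lies in $\{\Re\lambda<-2\beta\}$. Put $\mathcal F=K\Pi_u$.

On a time interval of length $\tau$, the feedback term satisfies
\[
\|\mathcal Fz[\cdot]\|_{L^2(\Sigma_\tau)}\le C\tau^{1/2}\sup_t\|z[t]\|_\cH .
\]
So Lemma \ref{lem:wp} and a contraction argument give local existence and uniqueness for the linear and nonlinear closed loops. The linear one, $\Box z=Vz$ with $z_t+az_\nu=\mathcal Fz[t]$, defines a strongly continuous semigroup $S_{\mathcal F}$.

Let $\|z[0]\|_\cH\le1$. By \eqref{eq:ode}, both $\Pi_uz[t]$ and $b(t)$ are $O(e^{-2\beta t})$. Lemma \ref{lem:wp} on $[k,k+1]$ gives
\[
\Pi_sz[k+1]=S(1)\Pi_sz[k]+O(e^{-2\beta k}).
\]
By \eqref{eq:dich},
\[
\|\Pi_sz[n]\|_\cH\le Ce^{-\beta n}+C\sum_{k<n}e^{-\beta(n-k)}e^{-2\beta k}\le Ce^{-\beta n}.
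\]
Thus $\|S_{\mathcal F}(t)\|\le Ce^{-\beta t}$.

For $Z(t)=u[t]-\bQ$ the nonlinear closed loop reads
\[
Z(t)=S_{\mathcal F}(t)Z(0)+\int_0^tS_{\mathcal F}(t-s)\mathcal G(Z(s))\,ds .
\]
As in Step 1 of Section \ref{sub:main}, for small $Z(0)$ it has a solution with $\|Z\|_{\mathcal Y}\le C\|Z(0)\|_\cH$. \qed

\section{Further comments}\label{sec:com}

Our proofs use compactness. Unlike \cite{KX}, they do not provide effective constants. In particular we have no bound for the cost of the control as the datum approaches the boundary of the admissible set. We have not decided the endpoint cases $\beta=\beta_*$ and $T=T_\Omega$.

For large data the control must act on the whole boundary, since it absorbs each beam where the beam leaves $\Omega$. With a control on only part of the boundary, reflected beams can form caustics, and the $L^\infty$ bound on $W_n$ is lost. Describing the stabilizable data in that case remains open.

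\appendix

\section{Proof of Lemma \ref{lem:compact}}\label{app:A}

By the Arzel\`a--Ascoli theorem, $\cE$ embeds compactly in $C([0,T];L^2)$. Considering differences, it is enough to prove the following: if $z_n$ is bounded in $\cE$ and tends to $0$ in $L^\infty L^2$, then $z_n\to0$ in $X$. By the trace inequality, such a sequence also tends to $0$ in $L^2(\Sigma_T)$.

\smallskip
\emph{Interior.} Let $\zeta\in C_c^\infty(\Omega)$. Then $\Box(\zeta z_n)$ is bounded in $L^1L^2$, and $(\zeta z_n)[0]$ is bounded in energy. The Strichartz estimate on $\R^3$ (see \cite{Tao}) bounds $\zeta z_n$ in $L^5L^{10}$. Since $\|f\|_{L^6}^6\le\|f\|_{L^2}\|f\|_{L^{10}}^5$, we get $\zeta z_n\to0$ in $L^6L^6$, hence in $X$.

\smallskip
\emph{The normal derivative near the boundary.} Double integrals are over $\Omega_T$. For $m\in C^\infty(\overline\Omega)$, the multiplier $mz_n$ gives
\begin{equation}\label{eq:lagr}
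\begin{split}
\iint m\big((\partial_tz_n)^2-|\nabla z_n|^2\big)={}&\Big[\int_\Omega mz_n\partial_tz_n\Big]_0^T-\int_{\Sigma_T}mz_n\partial_\nu z_n\\
&+\iint z_n(\nabla m\cdot\nabla z_n-m\Box z_n)\ \longrightarrow0 .
\end{split}
\end{equation}
For a smooth vector field $Y(x)$ vanishing on $\partial\Omega$, the multiplier $Y\cdot\nabla z$ gives
\begin{equation}\label{eq:mult}
\begin{split}
\sum_{i,j}\iint\partial_iY_j\,\partial_iz\,\partial_jz={}&\iint\Box z\;Y\cdot\nabla z-\Big[\int_\Omega z_t\,Y\cdot\nabla z\Big]_0^T\\
&-\frac12\iint\operatorname{div}Y\,(z_t^2-|\nabla z|^2).
\end{split}
\end{equation}

Fix $\delta_0$ such that $d$ is smooth on $\{d\le\delta_0\}$. For small $\eps$ choose a smooth function $k$, vanishing on $[\delta_0,\infty)$, with
\[
k(s)=s\ \text{ on }[0,\eps],\qquad 0\le k\le2\eps,\qquad k'\ge-C\eps .
\]
Take $Y=k(d)\nabla d$ and $z=z_n$ in \eqref{eq:mult}. The integrand on the left is
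\[
k'(d)(\nabla d\cdot\nabla z_n)^2+O(\eps)|\nabla z_n|^2.
\]
The first two terms on the right are $O(\eps)$, and the last tends to $0$ by \eqref{eq:lagr}. Hence
\begin{equation}\label{eq:normal}
\limsup_{n\to\infty}\int_0^T\!\!\int_{\{d<\eps\}}(\nabla d\cdot\nabla z_n)^2\le C\eps .
\end{equation}

\smallskip
\emph{Conclusion.} Rescaling each variable separately in the Sobolev inequality on a half space gives
\[
\|f\|_{L^6}^3\le C\|\partial_1f\|_{L^2}\|\partial_2f\|_{L^2}\|\partial_3f\|_{L^2}.
\]
Let $\zeta_0\in C_c^\infty([0,1))$ equal $1$ near $0$. Apply this inequality to $\zeta_0(d/\eps)z_n$ in boundary normal coordinates, using a partition of unity in the tangential variables. Only the normal derivative falls on $\zeta_0(d/\eps)$. Thus, at each time,
\[
\|\zeta_0(d/\eps)z_n\|_{L^6}^3\le C\|z_n\|_{H^1}^2\big(\|\nabla d\cdot\nabla z_n\|_{L^2(\{d<\eps\})}+\eps^{-1}\|z_n\|_{L^2}\big).
\]
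Integrate in time and use \eqref{eq:normal}. Together with the interior result for $\zeta=1-\zeta_0(d/\eps)$, this gives $\limsup\|z_n\|_X^3\le C\eps^{1/2}$. Finally let $\eps\to0$. \qed

\section{Proof of Lemma \ref{lem:obs}}\label{app:B}

We use two trace theorems. The first is due to Lasiecka--Triggiani \cite[Lemma 7.2]{LT}. For $0<\tau<T/2$, smooth solutions of $\Box\phi=0$ satisfy
\begin{equation}\label{eq:LT}
\|\nabla_{\rm tan}\phi\|_{L^2((\tau,T-\tau)\times\partial\Omega)}\le C\big(\|\phi_t\|_{L^2(\Sigma_T)}+\|\phi_\nu\|_{L^2(\Sigma_T)}+\|\phi\|_{H^{3/4}(\Omega_T)}\big).
\end{equation}
The second is due to Lasiecka--Lions--Triggiani \cite[Theorem 2.1]{LLT}. If $g\in H^1(\Sigma_T)$ vanishes near $t=0$, the solution of $\Box\psi=0$, $\psi[0]=0$, $\psi|_{\Sigma_T}=g$ satisfies
\begin{equation}\label{eq:LLT}
\sup_t\|\psi[t]\|_\cH+\|\psi_\nu\|_{L^2(\Sigma_T)}\le C\|g\|_{H^1(\Sigma_T)} .
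\end{equation}

Let $\phi$ be as in the lemma. By Lemma \ref{lem:wp}, it differs from the solution $S_0(t)\phi[0]$ by at most $C\|\phi\|_{L^2(\Omega_T)}$ in $\cE$. So we may assume instead that $\Box\phi=0$. By the density of $\bigcap_kD(A_0^k)$, we may also assume that $\phi$ is smooth. Put
\[
m=\|\phi_\nu\|_{L^2(\Sigma_T)}+\|\phi\|_{H^{3/4}(\Omega_T)}.
\]

Choose $\tau>0$ with $T-4\tau>T_\Omega$, and $\zeta\in C_c^\infty(\tau,T-\tau)$ equal to $1$ on $[2\tau,T-2\tau]$. By \eqref{eq:LT}, the boundary condition and the trace theorem, $g=\zeta\phi|_{\Sigma_T}$ satisfies $\|g\|_{H^1(\Sigma_T)}\le Cm$.

Let $\psi$ be as in \eqref{eq:LLT}. On $[2\tau,T-2\tau]$ the function $\phi-\psi$ solves the homogeneous Dirichlet problem. Hence \eqref{eq:Dobs} and \eqref{eq:LLT} give $\|\phi[2\tau]\|_\cH\le Cm$. The energy identity then yields
\[
\|\nabla\phi(0)\|_{L^2}^2+\|\phi_t(0)\|_{L^2}^2\le\|\phi[2\tau]\|_\cH^2+2a\|\phi_\nu\|^2_{L^2(\Sigma_T)}\le Cm^2 .
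\]
Finally $\|\phi(0)\|_{L^2}\le C\|\phi\|_{H^{3/4}(\Omega_T)}$ by the trace theorem. \qed

\end{document}
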